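\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\Heis}{\mathrm{Heis}}

\begin{document}
\title{Singular Unitary Representations of the Split Group of Type $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the irreducible unitary representations of non-maximal rank of the split group $E_8$ over any local field of characteristic zero. Apart from three classes, they correspond bijectively to the genuine irreducible unitary representations of the metaplectic group $\Mp_2$. This extends to $E_8$ the classification of Howe and Li for classical groups.
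\end{abstract}

\section*{Introduction}

In \cite{H}, Howe attaches a rank to a unitary representation of a classical group. One restricts the representation to an Abelian normal subgroup of a Siegel parabolic. The characters of this subgroup are bilinear forms, and the rank is that of the forms which occur. The representations whose rank is not maximal are called singular. Li \cite{L1,L2} classified them: up to twists by characters, they are the theta lifts, in the stable range, of unitary representations of smaller classical groups.

Salmasian \cite{S1} defined a rank for exceptional groups by means of a tower of Heisenberg groups. This raises the problem of finding the exceptional analogue of Li's theorem. In \cite{S2}, he classified the representations of rank two of the split real groups $E_6$ and $E_7$. Earlier, Dvorsky and Sahi \cite{DS} had extended the theta correspondence to certain real groups having a parabolic subgroup with Abelian radical, among them forms of $E_7$.

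The group $E_8$ has no such parabolic subgroup, and it is not a member of a dual pair in a larger simple group. Its representations have rank $0,1,2,3$ or $4$. The minimal representation of Kazhdan and Savin \cite{KS} has rank one, and the spherical next-to-minimal representation is known from the theory of Eisenstein series \cite{GMV}. As far as we know, the singular unitary dual of $E_8$ has not been described before.

We determine it here for the split group $G=E_8(F)$, where $F$ is any local field of characteristic zero. In each of the ranks $0$, $1$ and $2$ there is exactly one irreducible unitary representation. In rank $3$ there is a bijection
$$
\theta:\left\{\begin{array}{c}\mbox{genuine irreducible unitary}\\ \mbox{representations of }\Mp_2(F)\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\mbox{irreducible unitary representations}\\ \mbox{of }G\mbox{ of rank three}\end{array}\right\}
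$$
(see Theorem \ref{THM} and Proposition \ref{ONE}). It is characterized by the restriction to the parabolic subgroup $Q=LN$ of type $D_7$:
\begin{equation}\label{FORMULA}
\theta(\sigma)|_Q\simeq\Ind_{\Spin(13)\,N}^{Q}\big(\omega\otimes\Theta(\sigma)\big).
\end{equation}
Here $\omega$ is a Heisenberg--Weil representation and $\Theta(\sigma)$ is the classical lift of $\sigma$ to $\Spin(13)$. In particular the right-hand side extends to $G$ for every unitary $\sigma$, whether supercuspidal or non-tempered, and in every residue characteristic.

We construct the extension by adjoining one simple reflection to a representation of a parabolic subgroup. This method is due to Kazhdan and Savin \cite{KS}, and Torasso \cite{T} developed it in terms of amalgams. In our situation, (\ref{FORMULA}) remains irreducible on the intersection of three conjugates of $Q$, so that the required relations follow from Schur's lemma.

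The contents of the sections are as follows.
\begin{enumerate}
\item[\ref{PAR}] {\bf The parabolic subgroup of type $D_7$}\\
Mackey's theory reduces generic representations of $Q$ to representations of $\Spin(13)$. We define the rank in these terms.
\item[\ref{GUESS}] {\bf Guessing the partner of $E_8$}\\
Two observations point to $\Mp_2$. They are heuristic, and no proof uses them.
\item[\ref{SMALL}] {\bf Small representations of $\Spin(13)$}\\
We prove the case of Li's theorem that we need, for the spin group and with a sharper irreducibility statement.
\item[\ref{EXT}] {\bf Extension and classification}\\
We show that the representations (\ref{FORMULA}) extend uniquely to $G$, and that they exhaust rank three. Rank two is treated at the same time.
\item[\ref{RANKONE}] {\bf The case of rank one}\\
The minimal representation is the only one.
\item[\ref{FURTHER}] {\bf Remarks on further questions}
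\end{enumerate}

\section{The parabolic subgroup of type $D_7$}\label{PAR}

\subsection{Notation and standard facts}

Let $F$ be a local field of characteristic zero and $\psi$ a non-trivial character of $F$. Algebraic groups are identified with their groups of $F$-points. All representations are unitary and act on separable Hilbert spaces. We write $\pi(K)'$ for the {\bf commutant} of $\pi(K)$. The dual of a vector group $A$ is identified with $A^*$ through $\psi$. We say that the {\bf $A$-spectrum} of $\pi$ lies in $X\subset A^*$ if the spectral measure of $\pi|_A$ is carried by $X$.

We denote by $\Mp_2$ the {\bf metaplectic} double cover of $\SL_2(F)$, which is split when $F=\C$. A representation of $\Mp_2$ is {\bf genuine} if the non-trivial element of the kernel of the covering acts by $-1$.

We use four classical results.
\begin{enumerate}
\item[(M)] (Mackey \cite{Ma}.) Let $A$ be a closed Abelian normal subgroup of $\Gamma$, and $\xi$ a character of $A$ with locally closed orbit. Induction from the stabilizer $\Gamma_\xi$ is an equivalence of categories, from the representations of $\Gamma_\xi$ in which $A$ acts by $\xi$ to the representations of $\Gamma$ with $A$-spectrum in $\Gamma\xi$. Moreover, if a representation $\rho$ of $\Gamma$ is irreducible on a closed normal subgroup $K$, the representations of $\Gamma$ which restrict to multiples of $\rho|_K$ are the $\rho\otimes\chi$, with $\chi$ a representation of $\Gamma/K$.
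\item[(K)] (Kirillov; Moore \cite{Mo}.) The irreducible representations of a unipotent group $U$ correspond to its coadjoint orbits, compatibly with automorphisms and with twisting by characters. Let $f\in\mathfrak u^*$, and let $U_\xi$ be the stabilizer of the restriction $\xi$ of $f$ to an Abelian ideal. Then the representation attached to $f$ is induced from the one attached to $f|_{\mathfrak u_\xi}$.
\item[(S)] (Steinberg \cite{St}.) Let $\Gamma$ be split, simply connected and almost simple. Every proper normal subgroup of $\Gamma$ is central. An abstract central extension of $\Gamma$ splits if it splits over the subgroup $\SL_2$ of a long root.
\item[(T)] (Tits; see \cite[\S5.1]{Ku}.) Let $T\subset B$ be a split maximal torus and a Borel subgroup of such a group $\Gamma$. Let $\mathcal N$ be the normalizer of $T$, and let $P_\gamma\supset B$ be the parabolic subgroups attached to the single simple roots $\gamma$. Homomorphisms from $\mathcal N$ and from the $P_\gamma$ into a group, which agree on the pairwise intersections, extend to a homomorphism of $\Gamma$.
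\end{enumerate}

\begin{lem}\label{NORM}
Let $\Gamma$ be as in {\rm (S)}, $K$ a non-central subgroup and $\pi$ a representation of $\Gamma$. Assume that $\pi(K)'$ is normalized by a maximal parabolic subgroup and by an element outside it. Then $\pi(K)'=\pi(\Gamma)'$.
\end{lem}

\Pf
A maximal parabolic subgroup is a maximal subgroup, so $\Gamma$ acts on $\pi(K)'$ by conjugation. The kernel of this action is normal and contains $K$. By (S) it is $\Gamma$.
\EPf

\subsection{Reduction to $\Spin(13)$}

Let $G$ be split of type $E_8$, with split maximal torus $T$. We take as roots the vectors $\pm e_i\pm e_j$ $(0\le i<j\le7)$ and the vectors $\frac12(\pm e_0\pm\dots\pm e_7)$ with an odd number of minus signs. The simple roots are
$$
\alpha=\tfrac12(e_0-e_1-\dots-e_7),\qquad \beta=e_6+e_7,\qquad e_i-e_{i+1}\quad(1\le i\le6).
$$
The only simple root adjacent to $\alpha$ is $\beta$. For a root $\gamma$, we write $X_\gamma$, $U_\gamma$, $\gamma^\vee$ and $n_\gamma$ for a root vector, the root group, the coroot and the standard representative of the reflection $s_\gamma$. We also set
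$$
\lambda_\pm=e_0\pm e_1,\qquad \alpha'=\lambda_--\alpha=\tfrac12(e_0-e_1+e_2+\dots+e_7).
$$

The {\bf degree} of $\gamma$ is $2(\gamma,e_0)$. The roots of degree $\ge0$ define a maximal parabolic subgroup $Q=LN$, with $L=\Spin(14)\rtimes\alpha^\vee(F^\times)$. The center $V$ of $N$ has the $14$ roots $e_0\pm e_j$, and $N/V$ has the $64$ roots of degree one. Let $x_j^\pm$ be the coordinate on $V^*$ given by $X_{e_0\pm e_j}$. We normalize the root vectors so that $\Spin(14)$ preserves
$$
q=\sum_{j=1}^7x_j^+x_j^-.
$$
The element $\alpha^\vee(t)$ fixes the $x_j^+$ and divides the $x_j^-$ by $t$. Therefore $L$ has three orbits on $V^*$:
$$
\{0\},\qquad C=\{q=0\}\setminus\{0\},\qquad \Omega=\{q\ne0\}.
$$

Let $\xi=X_{\lambda_+}^*+X_{\lambda_-}^*\in\Omega$. Its stabilizer in $L$ is $H=\Spin(W)$, where $W=\xi^\perp$ is split of dimension $13$. The roots of $H$ with respect to $T\cap H$ are $\pm e_i\pm e_j$ and $\pm e_i$, with $i,j\ge2$. The root group of $e_i$ lies in $U_{e_i+e_1}U_{e_i-e_1}$.

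The alternating form $\xi([\,\cdot\,,\cdot\,])$ on $N/V$ pairs a root $\gamma$ with $\lambda_+-\gamma$ or with $\lambda_--\gamma$, according to the sign of $(\gamma,e_1)$. It is therefore non-degenerate, and $N$ has a unique irreducible representation with central character $\psi\circ\xi$. The subgroup $\SL_2\subset H$ of the long root $e_2-e_3$ preserves the two Lagrangian subspaces spanned by the roots with a given sign of $(\gamma,e_7)$. Hence the metaplectic cover splits over it, and by (S) over $H$. The splitting is continuous, since it is so on the root groups. We obtain a representation $\omega$ of $HN$ which is irreducible on $N$. By (M), the functor
$$
I(\tau)=\Ind_{HN}^Q(\omega\otimes\tau)
$$
is an equivalence from the representations of $H$ to the representations of $Q$ with $V$-spectrum in $\Omega$.

\subsection{Rank}

Let $Y\subset W$ be the maximal isotropic subspace with weights $e_2,\dots,e_7$. Let $Y_k\subset Y$ be spanned by the first $k$ of these weight spaces. The stabilizer of $Y$ in $H$ is a maximal parabolic subgroup $P_Y$. Its radical $U_Y$ has Lie algebra $Y\oplus\Lambda^2Y$, the bracket being the exterior product. The characters of the center $\Lambda^2Y$ of $U_Y$ are the $\psi_b=\psi\circ b$, where $b$ is an alternating form on $Y$. We set
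$$
J_Y=\SL(Y)\ltimes U_Y,\qquad\mbox{so that}\qquad P_Y=J_Y\rtimes(e_2+e_3)^\vee(F^\times).
$$

\begin{dfn}\label{RANK}
A representation $\pi$ of $G$ has {\bf rank} $0$ (resp. $1$) if its $V$-spectrum lies in $\{0\}$ (resp. $C$). It has {\bf rank} $2$, $3$ or $4$ if $\pi|_Q\simeq I(\tau)$ and the $\Lambda^2Y$-spectrum of $\tau$ lies in the set of forms of rank $0$, $2$ or $\ge4$, respectively. It is {\bf singular} if it has rank at most $3$.
\end{dfn}

By the Howe--Moore theorem \cite{HM}, rank $0$ means that $G$ acts trivially, and rank $2$ means that $H$ acts trivially in $\tau$.

\begin{rmk}
{\rm Salmasian \cite{S1} uses the tower of Heisenberg groups centered at $e_0+e_1$, $e_0-e_1$, $e_2+e_3$, $e_4+e_5$. He divides successively by their Weil representations, and counts the steps made before the next center acts trivially. In our coordinates the four centers act through $x_1^+$, $q/x_1^+$, $b_{23}$ and ${\rm Pf}(b|_{Y_4})/b_{23}$, where $b_{ij}=b(X_{e_i+e_j})$. So Definition \ref{RANK} is his definition written for $E_8$. We shall not use any result of \cite{S1}.}
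\end{rmk}

\section{Guessing the partner of $E_8$}\label{GUESS}

This section is motivation only. If $\pi$ has rank three, Li's theorem suggests that $\tau$ is a theta lift from $\Mp_2$. Such a lift acts on functions of $11$ variables, so that $I(\tau)$ acts on functions of $14+32+11=57$ variables. This is the dimension of $G/P$, where $P$ is the Heisenberg parabolic subgroup. The degenerate principal series of $P$ should therefore correspond to the principal series of $\Mp_2$.

Over a $p$-adic field, the spherical series of $P$ first becomes reducible at $s=\frac12$ \cite{HS}. The genuine principal series of $\Mp_2$ does the same. So the two complementary series have equal length, and one may hope that the passage from $Q$ to $G$ imposes no condition at all on $\sigma$.

\section{Small representations of $\Spin(13)$}\label{SMALL}

\begin{dfn}
A representation of $H$ is {\bf small} if its $\Lambda^2Y$-spectrum lies in the set of forms of rank two.
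\end{dfn}

The results of this section are adaptations of those of Howe and Li \cite{H,L1,L2}.

The forms of rank two make up one orbit of $\SL(Y)$. We take $c=X^*_{e_2+e_3}$ as base point. Its radical $Y_c$ has weights $e_4,\dots,e_7$, and its stabilizer in $J_Y$ is
$$
J_c=\Big(\big(\SL(Y_2)\times\SL(Y_c)\big)\ltimes\Hom(Y_2,Y_c)\Big)\ltimes U_Y.
$$
The projection $Y\to Y/Y_c$ induces a surjection $J_c\to\SL_2\ltimes\Heis$, where $\Heis$ is the Heisenberg group of dimension three. Let $K_c$ be the normal closure of $\SL(Y_c)$ in $J_c$. It is a perfect group. Taking commutators with $\SL(Y_c)$, one sees that the kernel of the above surjection is $K_c\cdot\ker c$, where $\ker c\subset\Lambda^2Y$.

Let $\omega_0$ be the Heisenberg--Weil representation of $\Mp_2\ltimes\Heis$ with central character $\psi$. By the Stone--von Neumann theorem and (M), the representations of $J_c$ which are trivial on $K_c$, and in which $\Lambda^2Y$ acts by $\psi_c$, are the $\omega_0\otimes\sigma$ with $\sigma$ a genuine representation of $\Mp_2$. We put
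$$
\Phi(\sigma)=\Ind_{J_c}^{J_Y}(\omega_0\otimes\sigma).
$$
By (M), the functor $\Phi$ is fully faithful.

\begin{lem}\label{FORM}
If $\tau$ is small, then $\tau|_{J_Y}\simeq\Phi(\sigma)$ for some $\sigma$.
\end{lem}

\Pf
By (M), $\tau|_{J_Y}=\Ind_{J_c}^{J_Y}\chi=\int^\oplus\tau_b\,db$, the integral being over the forms of rank two. We must show that $\chi$ is trivial on $\SL(Y_c)$.

Let $Y'$ be the sum of $Y_5$ and the weight space of $-e_7$. It is conjugate to $Y$ under $H$, so the $\Lambda^2Y'$-spectrum of $\tau$ also consists of forms of rank two. One has
$$
\Lambda^2Y'=\Lambda^2Y_5\times\{a(u):u\in Y_5\}.
$$
Here $a(u)\in\SL(Y)$ is the transvection $y\mapsto y+\ell(y)u$, where $\ell$ is a linear form on $Y$ with kernel $Y_5$.

Suppose that a form of rank two, on $Y$ or on $Y'$, has a non-zero restriction $\bar b$ to $Y_5$. Its radical meets $Y_5$ in dimension at least three, and this intersection lies in $\rad\bar b$, which has dimension three. So the intersection equals $\rad\bar b$.

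Now disintegrate $\tau=\int^\oplus\tau_{\bar b}\,d\bar b$ with respect to $\Lambda^2Y_5$. We have $\bar b\ne0$ almost everywhere. The previous paragraph, applied to $Y'$, shows that $a(\rad\bar b)$ acts trivially on almost every $\tau_{\bar b}$. Applied to $Y$, it shows that this group fixes each form $b$ of rank two above $\bar b$. Hence $a(\rad\bar b)$ acts trivially on $\tau_b$ for almost every $b$.

Choose such a $b$, and $0\ne u\in\rad\bar b$. Since $\rad b\not\subset Y_5$, the element $a(u)$ is a non-trivial transvection of $\rad b$, and it fixes pointwise a complement of $\rad b$ chosen inside $Y_5$. After conjugating $b$ to $c$ and this complement to $Y_2$, we find a non-central element of $\SL(Y_c)$ in the kernel of $\chi$. So the kernel contains $\SL(Y_c)$.
\EPf

Let $J\subset J_Y$ be the subgroup generated by $(e_3-e_4)^\vee(F^\times)$ and by the root groups of
$$
\pm(e_2-e_3),\qquad e_2+e_3,\qquad e_i,\qquad e_i\pm e_j\qquad(i=2,3;\ \ 4\le j\le7).
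$$

\begin{lem}\label{COMM}
If $\tau$ is small, then $\tau(J)'=\tau(J_Y)'=\tau(H)'$.
\end{lem}

\Pf
Write $\tau|_{J_Y}=\Phi(\sigma)$. The forms of rank two with $b_{23}\ne0$ make up a set of full measure, on which $J$ is transitive. Such a form is determined by its restriction to $J\cap\Lambda^2Y=Y_2\wedge Y$. The stabilizer of $c$ in $J$ maps onto $\SL_2\ltimes\Heis$. So (M) identifies both $\tau(J)'$ and its subalgebra $\tau(J_Y)'$ with $\sigma(\Mp_2)'$, and the two are equal.

This algebra is normalized by $P_Y$, because $J_Y$ is. It is normalized by the reflection in the short root $e_7$, because $J$ is. Lemma \ref{NORM} gives the second equality.
\EPf

\begin{prop}\label{THETA}
For every genuine representation $\sigma$ of $\Mp_2$, the representation $\Phi(\sigma)$ extends to a small representation $\Theta(\sigma)$ of $H$. The map $\sigma\mapsto\Theta(\sigma)$ is a bijection from the classes of genuine irreducible representations of $\Mp_2$ to the classes of small irreducible representations of $H$.
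\end{prop}

\Pf
We recall Li's construction \cite{L1}. After a partial Fourier transform along $Y$, the Weil representation of $H\times\Mp_2$, for a suitable additive character, acts on Schwartz functions $f$ on $\Hom(Y,F^2)$ with values in the smooth vectors of $\omega_0$. In this mixed model,
$$
(gf)(x)=\omega_0(g)f(g^{-1}x)\quad(g\in\Mp_2),\qquad (hf)(x)=f(xh)\quad(h\in\SL(Y)),
$$
and $U_Y$ acts on the value at $x$ through the homomorphism $U_Y\to\Heis$ induced by $x$. The surjective maps $x$ form a principal $\SL_2$-bundle over the set of forms of rank two. For $v\in\sigma$ and $x$ surjective, set
$$
[f,v](x)=\int_{\SL_2}(gf)(x)\otimes\sigma(g)v\,dg.
$$
Since $\dim Y=6$, one has $\int\|f(g^{-1}x)\|\,\|f'(x)\|\,dx=O(\|g\|^{-6})$, and this is integrable on $\SL_2$. By Fubini's theorem, $[f,v]$ belongs to $\Phi(\sigma)$ and
$$
\langle[f,v],[f',v']\rangle=\int_{\SL_2}\langle gf,f'\rangle\,\langle\sigma(g)v,v'\rangle\,dg.
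$$
The vectors $[f,v]$ span a dense subspace, as one sees by taking $f$ supported in a local trivialization of the bundle. The right-hand side is invariant under the action of $H$ on $f$ and $f'$. So $h[f,v]=[hf,v]$ defines the extension $\Theta(\sigma)$.

Let $\tau_1$ and $\tau_2$ be small. Lemma \ref{COMM}, applied to $\tau_1\oplus\tau_2$, shows that every $J_Y$-intertwiner between them is an $H$-intertwiner. The second assertion now follows from Lemma \ref{FORM} and the full faithfulness of $\Phi$.
\EPf

\section{Extension and classification}\label{EXT}

\subsection{Two subgroups of $Q$}

The reflections $s_\alpha$ and $s_\beta$ generate a symmetric group $S_3$. Since $n_\beta\in Q$, the orbit of $Q$ under this group has three elements. We set
$$
R=Q\cap n_\alpha Qn_\alpha^{-1},\qquad R_1=R\cap n_\beta Rn_\beta^{-1}.
$$
Then $R$ is normalized by $n_\alpha$, and $R_1$ is normalized by both $n_\alpha$ and $n_\beta$. Each is generated by $T$ and root groups.
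\begin{enumerate}
\item[(a)] One has $R=(T\cdot\SL_7)\ltimes U$. The group $\SL_7$ has the roots $e_i-e_j$ $(i,j\ge1)$ and is centralized by $n_\alpha$. The unipotent radical $U$ has the roots $e_i+e_j$ $(i,j\ge1)$ and all roots of positive degree except $\alpha$. We put $N_\alpha=N\cap R$.
\item[(b)] The roots of $R_1$ of positive degree are all of them except $\alpha$ and $\alpha+\beta$. Those of degree zero are $\pm(e_6-e_7)$ and the $e_i\pm e_j$ with $1\le i\le5$, $1\le j\le7$, $i\ne j$. In particular $J\subset R_1$.
\end{enumerate}

\begin{lem}\label{IRR}
Let $\tau$ be small, or a multiple of the trivial representation. Then $I(\tau)(R_1)'=I(\tau)(R)'=I(\tau)(Q)'$.
\end{lem}

\Pf
The group $L\cap R_1$ is transitive on the subset of $\Omega$ where $(x_1^+,\dots,x_5^+)\ne0$. Indeed, $\SL_5$ is transitive on the non-zero values of this vector, $\alpha^\vee$ adjusts $q$, and the unipotent radical is transitive on the points where both are prescribed. This subset has full measure and contains $\xi$. By (M), an operator commuting with $R_1$ is determined by its component $E$ at $\xi$, and $E$ commutes with $(\omega\otimes\tau)(HN\cap R_1)$.

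The roots paired by $\xi$ with $\alpha$ and $\alpha+\beta$ are $\alpha'$ and $\alpha'-\beta$. Their root groups are central in $N\cap R_1$ modulo $\ker\xi$. The Schr\"odinger model gives
$$
\omega|_{N\cap R_1}=\int^\oplus_{F^2}\rho_y\,dy,
$$
where $\rho_y$ is irreducible and $y$ is the character of these two root groups. The coroots of $e_2+e_6$ and $e_2-e_6$ lie in $H$ and rescale the two coordinates of $y$ independently. So the orbit of $y=(1,1)$ under $T\cap H$ has full measure.

The group $J$ fixes $X_{\alpha'}$ and $X_{\alpha'-\beta}$. Indeed, both roots are orthogonal to $e_3-e_4$, and they have non-negative scalar product with every $e_i\pm e_j$, where $i=2,3$ and $1\le j\le7$, $j\ne i$. Applying (M) again, we see that $E$ is determined by its component at $(1,1)$. This component commutes with $\rho_{(1,1)}\otimes1$ and with $J$, so it lies in $1\otimes\tau(J)'$.

We have obtained an injection of $I(\tau)(R_1)'$ into $\tau(J)'$. It maps the subalgebra $I(\tau)(Q)'$ onto $\tau(H)'$. By Lemma \ref{COMM}, or trivially if $H$ acts trivially, $\tau(H)'=\tau(J)'$. The lemma follows.
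\EPf

\begin{prop}\label{RIGID}
If $\pi$ is a representation of $G$ of rank two or three, then $\pi(Q)'=\pi(G)'$.
\end{prop}

\Pf
By Lemma \ref{IRR}, $\pi(Q)'=\pi(R)'$. This algebra is normalized by $Q$ and by $n_\alpha$. Apply Lemma \ref{NORM}.
\EPf

\subsection{Invariance under the reflection}

We need a description of $I(\tau)|_R$ for arbitrary $\tau$. The group $L\cap R$ is transitive on $\Omega$, and the stabilizer of $\xi$ in it is $P_Y$. The group $U_{\alpha'}$ is central in $N_\alpha$ modulo $\ker\xi$, and $\omega|_{N_\alpha}$ is a direct integral of irreducible representations indexed by the characters $y\in F$ of $U_{\alpha'}$. The group $P_Y$ is transitive on the set $\{y\ne0\}$, with stabilizer $J_Y$. Let $\omega_1$ be the representation of $J_YN_\alpha$ on the fiber at $y=1$. It is irreducible on $N_\alpha$. Two applications of (M) give
\begin{equation}\label{ONR}
I(\tau)|_R\simeq\Ind_{J_YN_\alpha}^R(\omega_1\otimes\tau|_{J_Y}).
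\end{equation}

The stabilizer of $\xi$ in $U$ is $U_\xi=\Lambda^2Y\cdot N_\alpha$. For an alternating form $b$ on $Y$, set
$$
\kappa_b=\Ind_{U_\xi}^U(\omega_1\otimes\psi_b).
$$
This representation is irreducible by (M). Suppose that $r\in R$ carries the class of $\kappa_b$ to that of $\kappa_{b'}$. Then $r$ preserves the $V$-spectrum $U\xi$, so modulo $U$ we may take $r\in P_Y$. It then fixes the character $y=1$, so that $r\in J_Y$. As $\omega_1$ is defined on $J_YN_\alpha$, the remaining condition is $rb=b'$. Thus
\begin{equation}\label{STAB}
r\cdot\kappa_b\simeq\kappa_{b'}\quad\Longleftrightarrow\quad r\in jU\ \mbox{ for some }j\in J_Y\mbox{ with }jb=b'.
\end{equation}

\begin{lem}\label{ORBIT}
The $R$-orbits of the classes of $\kappa_0$ and of $\kappa_c$ are stable under $n_\alpha$.
\end{lem}

\Pf
Let $f=X^*_{\lambda_+}+X^*_{\lambda_-}+X^*_{\alpha'}\in\mathfrak u^*$, and extend each $b$ to $\mathfrak u$ by zero on the other root spaces. We first check that $\kappa_b$ is the representation attached to $f+b$. In the representation of $U_\xi$ attached to $f|_{\mathfrak u_\xi}$, the groups $V$ and $U_{\alpha'}$ act by the same scalars as in $\omega_1$. By (M), this representation is $\omega_1\otimes\psi_{b_0}$ for some $b_0$. Both $f$ and the class of $\omega_1|_{U_\xi}$ are fixed by $\SL(Y)$, so $b_0=0$. The claim follows from (K).

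Put $\mu=e_2+e_3$, so that $c=X_\mu^*$. The matrix of scalar products of $e_1+e_4,\ \alpha,\ e_4+e_5,\ e_2-e_4$ with $\lambda_+,\ \lambda_-,\ \alpha',\ \mu$ is triangular with diagonal entries $1$. Hence $T$ rescales the four coefficients of $f+c$ independently.

The reflection $s_\alpha$ fixes $\lambda_+$ and exchanges $\lambda_-$ with $\alpha'$. So $n_\alpha f\in Tf$, which settles the case of $\kappa_0$.

Since $s_\alpha\mu=\mu+\alpha$, the form $n_\alpha(f+c)$ has non-zero coefficients exactly at $\lambda_+,\lambda_-,\alpha'$ and $\mu+\alpha$. Consider the root $\nu=\alpha'-\mu$ of $U$. One has
$$
\lambda_--\nu=\mu+\alpha,\qquad\alpha'-\nu=\mu,\qquad(\lambda_+,\nu)=0,\qquad(\mu+\alpha,\nu)=-1.
$$
So $\exp(tX_\nu)$ adds non-zero multiples of $t$ to the coefficients at $\mu+\alpha$ and at $\mu$, and changes nothing else. For one value $t\ne0$ the coefficient at $\mu+\alpha$ becomes zero. The resulting form lies in $T(f+c)$.
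\EPf

If $n$ normalizes a group and $\varrho$ is a representation of that group, we write $\varrho^n$ for $r\mapsto\varrho(nrn^{-1})$.

\begin{prop}\label{INV}
Let $\tau$ be irreducible, and either small or trivial. Then $(I(\tau)|_R)^{n_\alpha}\simeq I(\tau)|_R$.
\end{prop}

\Pf
Suppose first that $\tau$ is trivial. By (\ref{ONR}) and (\ref{STAB}), $I(\tau)|_R$ is induced from an extension of $\kappa_0$ to its stabilizer $J_YU$. The quotient $J_YU/U\simeq\SL(Y)\ltimes Y$ is perfect, so this extension is unique. The result follows from Lemma \ref{ORBIT}.

Now let $\tau=\Theta(\sigma)$. By (\ref{STAB}), the stabilizer of $\kappa_c$ is $R_c=J_cU$. By (M), the representations of $R_c$ which restrict to multiples of $\kappa_c$ are the
$$
\vartheta(\chi)=\Ind_{J_cN_\alpha}^{R_c}(\omega_1\otimes\chi),
$$
where $\chi$ is a representation of $J_c$ in which $\Lambda^2Y$ acts by $\psi_c$. Formula (\ref{ONR}) becomes
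$$
I(\Theta(\sigma))|_R\simeq\Ind_{R_c}^R\vartheta(\omega_0\otimes\sigma).
$$

Put $K=K_cU$. By (M), $\vartheta(\chi)(U)'$ is the algebra of all operators on the space of $\chi$, and $\vartheta(\chi)(K)'$ is the subalgebra $\chi(K_c)'$. Since $K_c$ is perfect, $\chi$ is trivial on $K_c$ if and only if it is scalar on $K_c$. Consequently
\begin{equation}\label{CRIT}
\chi\mbox{ has the form }\omega_0\otimes\sigma\quad\Longleftrightarrow\quad\vartheta(\chi)(K)'=\vartheta(\chi)(U)'.
\end{equation}

By Lemma \ref{ORBIT}, some $n\in Rn_\alpha$ fixes the class of $\kappa_c$. It normalizes $U$ and $R_c$, and it induces an algebraic automorphism of
$$
R_c/U\simeq\big(\SL(Y_2)\times\SL(Y_c)\big)\ltimes\big(\Hom(Y_2,Y_c)\ltimes Y\big).
$$
Such an automorphism preserves the unipotent radical, and each of the two non-isomorphic simple factors of the quotient. So it preserves the product of $\SL(Y_c)$ with the radical. The derived group of this product is $K/U$. Hence $n$ normalizes $K$, and the right-hand condition in (\ref{CRIT}) is invariant under $n$. It follows that
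$$
(I(\Theta(\sigma))|_R)^{n_\alpha}\simeq I(\Theta(\sigma'))|_R
$$
for some genuine representation $\sigma'$. It is irreducible, because the left-hand side is so by Lemma \ref{IRR}.

It remains to see that $\sigma'\simeq\sigma$. By Proposition \ref{THETA} and Lemma \ref{IRR} applied to direct sums, the representations $I(\Theta(\sigma))|_{R_1}$ are pairwise inequivalent as $\sigma$ varies. Let $\mathcal S$ be the set of their classes. Since $T\subset R_1$, the group $S_3$ acts on the classes of representations of $R_1$. We have just shown that $s_\alpha$ preserves $\mathcal S$. The reflection $s_\beta$ fixes $\mathcal S$ pointwise, because $n_\beta\in Q$. So $S_3$ acts on $\mathcal S$, and the kernel of this action contains a transposition. The action is therefore trivial, and $\sigma'\simeq\sigma$.
\EPf

\subsection{The relations}

\begin{prop}\label{EXIST}
Let $\tau$ be irreducible, and either small or trivial. Then there is a representation $\pi$ of $G$ with $\pi|_Q\simeq I(\tau)$.
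\end{prop}

\Pf
Write $\varrho=I(\tau)$. By Proposition \ref{INV} there is a unitary operator $A$ such that
\begin{equation}\label{A}
A\varrho(r)A^{-1}=\varrho(n_\alpha rn_\alpha^{-1})\qquad(r\in R).
\end{equation}
We first construct a homomorphism $\varphi$ from $G$ to the projective unitary group, which agrees with $\varrho$ on $Q$ and sends $n_\alpha$ to $A$.

\smallskip\noindent{\sl The normalizer of $T$.}
The group $\mathcal N$ is generated by $T$ and the $n_\gamma$, $\gamma$ simple. Its defining relations give the action of $n_\gamma$ on $T$, the squares $n_\gamma^2=\gamma^\vee(-1)$, and the braid relations. Those which do not involve $\alpha$ hold in $Q$. By (\ref{A}), the operator $A$ acts correctly on $T$ and commutes with $\varrho(n_\gamma)$ for $\gamma=e_i-e_{i+1}$.

The operators $A^2$ and $\varrho(\alpha^\vee(-1))$ implement the same automorphism of $R_1$. So do
$$
A\,\varrho(n_\beta)\,A\qquad\mbox{and}\qquad\varrho(n_\beta)\,A\,\varrho(n_\beta).
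$$
By Lemma \ref{IRR}, $\varrho|_{R_1}$ is irreducible, so in both cases the two operators are proportional. This defines $\varphi$ on $\mathcal N$.

\smallskip\noindent{\sl The subgroup $P_\alpha$.}
Write $P_\alpha=M_\alpha\ltimes U^\alpha$, where $M_\alpha$ is the Levi subgroup generated by $T$, $U_\alpha$ and $n_\alpha$. The radical $U^\alpha$ lies in $R$. The element $m=n_\alpha n_\beta$ sends the root $\alpha$ to $\beta$, so $mM_\alpha m^{-1}\subset Q$. Define a homomorphism on $M_\alpha$ by
$$
\varphi(g)=\varphi(m)^{-1}\varrho(mgm^{-1})\varphi(m).
$$
On $\mathcal N\cap M_\alpha$ it agrees with the previous definition. For $u\in U_\alpha$ one has $n_\beta un_\beta^{-1}\in U_{\alpha+\beta}\subset R$, so (\ref{A}) gives
$$
\varphi(m)\varrho(u)\varphi(m)^{-1}=A\varrho(n_\beta un_\beta^{-1})A^{-1}=\varrho(mum^{-1}).
$$
Thus $\varphi=\varrho$ on $U_\alpha$. The images of the generators $T$, $U_\alpha$ and $n_\alpha$ conjugate $\varrho(U^\alpha)$ correctly, the last one by (\ref{A}). Hence $\varphi$ extends to $P_\alpha$, and it agrees with $\varrho$ on $B$.

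The other subgroups $P_\gamma$ lie in $Q$ and generate it. On them we take $\varphi=\varrho$. By (T), $\varphi$ extends to $G$.

\smallskip\noindent{\sl Lifting.}
The central extension of $G$ defined by $\varphi$ splits over $Q$, which contains the subgroup $\SL_2$ of the root $\beta$. By (S), $\varphi$ lifts to a homomorphism $\pi$ from $G$ to the unitary group. On $Q$ one has $\pi=\varrho\otimes\eta$ for an abstract character $\eta$, which is trivial on the perfect group $\Spin(14)N$. So $\pi$ is continuous on $U_\beta$, and by conjugation on every root group. It is then continuous on $T$ and on the big Bruhat cell, hence on $G$. Finally $\eta$ is trivial on $HN$, so that $I(\tau)\otimes\eta\simeq I(\tau)$.
\EPf

\subsection{The classification}

\begin{thm}\label{THM}
Let $G$ be the split group of type $E_8$ over a local field $F$ of characteristic zero.
\begin{enumerate}
\item[(i)] Every irreducible unitary representation of $G$ has rank $0$, $1$, $2$, $3$ or $4$.
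\item[(ii)] Up to equivalence, $G$ has exactly one irreducible unitary representation of rank two. Its restriction to $Q$ is $\Ind_{HN}^Q\omega$.
\item[(iii)] For every genuine irreducible unitary representation $\sigma$ of $\Mp_2$, there is a unitary representation $\theta(\sigma)$ of $G$, unique up to equivalence, such that
$$
\theta(\sigma)|_Q\simeq\Ind_{HN}^Q\big(\omega\otimes\Theta(\sigma)\big).
$$
The map $\theta$ is a bijection from the genuine unitary dual of $\Mp_2$ onto the set of classes of irreducible unitary representations of $G$ of rank three.
\item[(iv)] The representations in {\rm (ii)} and {\rm (iii)} remain irreducible on $Q$, and even on $R_1$.
\end{enumerate}
\end{thm}

\Pf
Let $\pi$ be irreducible of rank two or three, with $\pi|_Q\simeq I(\tau)$. By Proposition \ref{RIGID}, $\pi|_Q$ is irreducible, and so is $\tau$. Thus $\tau$ is the trivial representation, or $\tau\simeq\Theta(\sigma)$ for a unique irreducible $\sigma$ by Proposition \ref{THETA}. Conversely, each such $\tau$ occurs by Proposition \ref{EXIST}. If $\pi_1$ and $\pi_2$ give the same $\tau$, then Proposition \ref{RIGID}, applied to $\pi_1\oplus\pi_2$, shows that $\pi_1\simeq\pi_2$. This proves (ii) and (iii). Item (iv) is Lemma \ref{IRR}.

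Item (i) is the purity theorem of \cite{S1}, and we include a proof. Let $\pi$ be irreducible and non-trivial. By \cite{HM} it has no $V$-fixed vector. The group $\tilde V=V\cdot n_\alpha Vn_\alpha^{-1}$ has the roots $e_0\pm e_j$ and $e_0-e_j-\alpha$. Their mutual scalar products are non-negative, so $\tilde V$ is Abelian. It is normalized by the subgroup $\SL_2$ of the root $\alpha$, and the polynomials $q$ and $n_\alpha q$ on $\tilde V^*$ span the standard module of this $\SL_2$. The image of the spectral measure under $(q,n_\alpha q)$ is therefore quasi-invariant under $\SL_2$. Away from the origin of $F^2$ it is absolutely continuous. So the sets $\{q\ne0\}$ and $\{n_\alpha q\ne0\}$ have the same spectral projection. This projection commutes with $Q$ and $n_\alpha$, hence with $G$. Either $\pi$ has rank one, or $\pi|_Q\simeq I(\tau)$.

In the second case, let $p_0$ and $p_2$ be the spectral projections of $\tau|_{\Lambda^2Y}$ for the forms of rank $0$ and $2$. They commute with $P_Y$. By quasi-invariance under $\SL(Y)$, almost every form of rank $0$, $2$ or $\ge4$ restricts to $Y_4$ with rank $0$, $2$ or $4$, respectively. So $p_0$ and $p_2$ are also the corresponding spectral projections of $\Lambda^2Y_4$. They therefore commute with the reflection in $e_7$, hence with $H$, and they define projections in $\pi(Q)'$. By (\ref{ONR}) and (\ref{STAB}), these are the spectral projections of $\pi|_U$ for the orbits $R\cdot\kappa_0$ and $R\cdot\kappa_c$. By Lemma \ref{ORBIT} they commute with $n_\alpha$. So each is $0$ or $1$, and $\pi$ has rank $2$, $3$ or $4$.
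\EPf

\begin{rmk}
{\rm For $F=\C$, the parameter set in (iii) is the unitary dual of $\SL_2(\C)$. For $F\ne\C$, it consists of the genuine unitary principal series, the complementary series, the even Weil representations and the genuine discrete series \cite{Ge}.}
\end{rmk}

\section{The case of rank one}\label{RANKONE}

Let $P$ be the parabolic subgroup whose radical $N_P$ is the Heisenberg group with center $U_{\lambda_+}$. The derived group $M$ of its Levi factor has type $E_7$. The {\bf minimal representation} $\Pi$ of $G$ acts on $L^2(F^\times\times F^{28})$. Its restriction to $N_P$ is the direct integral, with multiplicity one, of the Schr\"odinger representations with central characters $x_1^+\in F^\times$ (\cite{KS,T}; see \cite[\S1.1]{KP} and \cite{Fr} for formulae). The following statement is presumably known to experts. We prove it to complete the list.

\begin{prop}\label{ONE}
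The representation $\Pi$ has rank one, and every representation of rank one is a multiple of $\Pi$.
\end{prop}

\Pf
By (M), $\Pi|_P=\Ind_{MN_P}^P\omega_P$, with $\omega_P$ irreducible on $N_P$. In the Schr\"odinger model one sees that $\omega_P(N\cap N_P)'$ is generated by $V\cap N_P$. The subgroup $U_{\lambda_-}\subset M$ commutes with $N\cap N_P$. So on the $V$-spectrum of $\Pi$, the coordinate $x_1^-$ is a function of the other thirteen. This spectrum is therefore a Lebesgue null set. By quasi-invariance under $L$ it lies in $C$, and $\Pi$ has rank one.

Let $\pi$ have rank one. Then $x_1^+\ne0$ almost everywhere on its spectrum, so $\pi|_P=\Ind_{MN_P}^P(\omega_P\otimes\chi)$ for a representation $\chi$ of $M$. Tensoring by $\chi$ shifts $x_1^-$ by the spectrum of $\chi|_{U_{\lambda_-}}$ and leaves the other coordinates unchanged. As $q$ vanishes on the spectra of both $\Pi$ and $\pi$, the representation $\chi$ is trivial on $U_{\lambda_-}$, hence on $M$. So $\pi|_P$ is a multiple of $\Pi|_P$.

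Put $n=n_{e_1-e_2}$ and $P_1=P\cap nPn^{-1}$. This group contains $T$ and all root groups of $N_P$ except $U_{e_1-e_2}$. On $N_P\cap P_1$, the representation $\Pi$ is a direct integral of irreducible representations indexed by their central characters $(x_1^+,x_2^+)$. The torus $T$ has an orbit of full measure on these pairs, so $\Pi|_{P_1}$ is irreducible. Hence $P$ and $P_1$ have the same commutant in $\pi\oplus\Pi$. It is normalized by $n$, and by Lemma \ref{NORM} it is the commutant of $G$. So $\pi$ is a multiple of $\Pi$.
\EPf

\section{Remarks on further questions}\label{FURTHER}

Theorem \ref{THM} identifies $\theta(\sigma)$ through its restriction to $Q$. We have not computed its Langlands parameter. For $F\ne\C$ and $\sigma$ tempered, we expect $\theta(\sigma)$ to belong to the Arthur packet defined by the homomorphism $\SL_2\times E_7\to E_8$. The first factor should carry the parameter of the Waldspurger lift of $\sigma$, and the second the principal $\SL_2$ of $E_7$. It would be natural to look for a global lift with these local components.

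Lemma \ref{IRR} uses a large split torus, so the non-split real form $E_{8(-24)}$ is not covered by our argument.

\end{document}
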